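\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathrm{R}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Fra}{Fra\"{\i}ss\'e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{questions}[thm]{Questions}

\begin{document}

\title{Rainbow Ramsey structures and big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable relational structure is \emph{rainbow Ramsey} if each colouring of the copies of a finite substructure, with colour classes of bounded size, is injective inside some copy of the whole structure. Dobrinen, Laflamme and Sauer proved this for the random simple binary structures and asked which homogeneous structures have the property.

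We answer this for all finite relational languages. A homogeneous structure is rainbow Ramsey if and only if it has finite big Ramsey degrees and its age is rainbow Ramsey. Under strong amalgamation, being rainbow Ramsey is simply equivalent to having finite big Ramsey degrees. So the Henson graphs are rainbow Ramsey, while some homogeneous directed graph with a rainbow Ramsey age is not. The proof also shows that the generic equivalence relation on pairs does not have finite big Ramsey degrees.
\end{abstract}

\maketitle

\section{Introduction}

If the $n$-element subsets of $\omega$ are coloured so that no colour occurs more than $k$ times, then the colouring is injective on the $n$-element subsets of some infinite set. This rainbow Ramsey theorem follows from Ramsey's theorem, and for pairs it is strictly weaker in the sense of reverse mathematics; see \cite{CM}. Dobrinen, Laflamme and Sauer \cite{DLS} used Milliken's tree theorem to prove its analogue for the Rado graph and the other random simple binary structures $\mathbb{U}(n,m)$. They asked which homogeneous structures satisfy such a theorem, whether it can hold for an age and fail for the \Fra\ limit, and in particular whether it holds for the homogeneous triangle-free graph. We know of no later answer to these questions. For related work on vertex colourings with infinitely many colours see \cite{SW}.

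Colourings with finitely many colours have received much more attention. Finite big Ramsey degrees are now known for the Rado graph and its binary relatives \cite{S06}, the Henson graphs \cite{D20,D23}, finitely constrained binary free amalgamation classes \cite{Z}, the generic partial order \cite{Hub} and the random hypergraphs \cite{BCHKV,BCdR}. Homogeneous structures with infinite degrees appear in \cite{S03,CEW,HKTZ,Hu}. We show that the two subjects essentially coincide.

For relational structures $\A$ and $\C$, write $\binom{\A}{\C}$ for the set of copies of $\C$ in $\A$, that is, of induced substructures isomorphic to $\C$. We identify a substructure with its domain. Let $k\geq1$. A colouring of $\binom{\A}{\C}$ is \emph{$k$-bounded} if its colour classes have at most $k$ members. It is \emph{$k$-delta} if every set of $|C|-1$ points lies in at most $k$ copies of any one colour. Bounded colourings are thus a special case of delta colourings.

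\begin{defin}[\cite{DLS}]
The relation
\[
\A\underset{k\text{-bdd}}{\xrightarrow{\mathrm{rainbow}}}(\B)^{\C}
\]
holds if each $k$-bounded colouring of $\binom{\A}{\C}$ is injective on $\binom{\B^*}{\C}$ for some $\B^*\in\binom{\A}{\B}$. A countably infinite structure $\R$ is \emph{rainbow Ramsey} if this holds with $\A=\B=\R$ for all $k\geq 1$ and all $\C$ in $\Age(\R)$, the class of finite structures embeddable in $\R$. The class $\Age(\R)$ is \emph{rainbow Ramsey} if for all $k\geq1$ and $\B,\C\in\Age(\R)$ the relation holds for some $\A\in\Age(\R)$. Using $k$-delta colourings instead defines \emph{delta rainbow Ramsey} structures and ages.
\end{defin}

Following \cite{KPT}, $\R$ has \emph{finite big Ramsey degrees} if for each $\C\in\Age(\R)$ there is a $t\in\omega$ such that every colouring of $\binom{\R}{\C}$ with finitely many colours takes at most $t$ values inside some copy of $\R$. The structure $\R$ is \emph{homogeneous} if its finite partial isomorphisms extend to automorphisms. It has \emph{finite profile} if for each $n$ it has only finitely many $n$-element substructures up to isomorphism. This is automatic in a finite language, and it holds for every $\omega$-categorical structure.

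Our main result, Theorem \ref{thm:final}, is that \emph{a homogeneous structure of finite profile is (delta) rainbow Ramsey if and only if it has finite big Ramsey degrees and its age is (delta) rainbow Ramsey}. The condition on the age can be replaced by an explicit condition on algebraic closure. It always holds under strong amalgamation, so in that case the rainbow property is equivalent to finite big Ramsey degrees. This recovers the theorem of \cite{DLS} and answers the three questions above for finite languages; see Corollaries \ref{cor:positive} and \ref{cor:negative}. Without finite profile the characterization is false; see Example \ref{ex:profile}.

Most of the work is needed for structures without strong amalgamation. We prove that finite big Ramsey degrees force algebraic closure to behave like the union of finite sets (Theorem \ref{thm:walls}), and we deduce a free set theorem (Theorem \ref{thm:free}). Our tool for this also solves Problem 1.3 of Hubi\v cka, Kone\v cn\'y, Todorcevic and Zucker \cite{HKTZ}; see Corollary \ref{cor:pairs}.

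Several ideas come from earlier work. The free set theorem for $\omega$ is due to Friedman; see \cite{CGHJ}. Wang \cite{W} derived the rainbow theorem on $\omega$ from it, and built free sets using Ramsey's theorem with a bounded number of surviving colours. Section \ref{sec:walls} follows that plan. Section \ref{sec:osc} uses the oscillation method of Todorcevic \cite{T}; colourings that count oscillations or iterations were applied to big Ramsey degrees in \cite{CEW,HKTZ}. The dimension in Section \ref{sec:dim} is modelled on thorn-forking as presented by Adler \cite{A}, and the reduction to dimension one parallels Goode's work on trivial stable theories \cite{G}.

\section{Big Ramsey degrees}

Until Section \ref{sec:conclusion}, $\R$ is a relational structure of finite profile with domain $R=\omega$. An \emph{embedding} is an embedding of $\R$ into itself, and a \emph{copy}, without qualification, is the image of an embedding. Let $G=\Aut(\R)$ and let $G_B$ be the pointwise stabilizer of $B$. If $\R$ is homogeneous, then $G$ has finitely many orbits on each $R^n$, and on any finite set an embedding agrees with an element of $G$. Put $[i]=\{0,\dots,i\}$. Tuples on which a colouring is left undefined receive one extra colour.

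\begin{lem}\label{lem:tuples}
$\R$ has finite big Ramsey degrees if and only if for each $n$ there is a $t$ such that every finite colouring of $R^n$ takes at most $t$ values on $H^n$ for some copy $H$. In that case there are no function $\chi$ on $R^n$ and infinite set $V$ such that $V\setminus\chi[H^n]$ is finite for every copy $H$.
\end{lem}

\begin{proof}
Given a colouring of $R^n$, colour each set of at most $n$ points by the set of colours of the at most $n^n$ tuples with that range. Then treat the finitely many isomorphism types in turn. For the converse, colour a tuple by the colour of its range. For the last statement, split $V$ into $t+1$ infinite parts and colour a tuple by the part containing its $\chi$-value.
\end{proof}

The next lemma is the analogue of adding constants to a Ramsey class \cite{BPT}.

\begin{lem}\label{lem:constants}
Let $\R$ be homogeneous with finite big Ramsey degrees, let $F\subseteq R$ be finite and let $n\in\omega$. There is a $t$ such that every finite colouring of $R^n$ takes at most $t$ values on $h[R]^n$ for some embedding $h$ fixing $F$ pointwise.
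\end{lem}

\begin{proof}
Let $\bar u$ enumerate $F$, and take $t$ from Lemma \ref{lem:tuples} for tuples of length $|F|+n$. For each $\bar v$ in the orbit of $\bar u$ choose $g_{\bar v}\in G$ with $g_{\bar v}(\bar v)=\bar u$. Given a finite colouring $\gamma$ of $R^n$, colour $(\bar v,\bar x)$ by $\gamma(g_{\bar v}(\bar x))$. Let $e$ be an embedding on whose image at most $t$ colours occur. Then $h=g_{e(\bar u)}\circ e$ is as required.
\end{proof}

One half of the characterization does not need homogeneity.

\begin{thm}\label{thm:necessary}
If\/ $\R\underset{2\text{-bdd}}{\xrightarrow{\mathrm{rainbow}}}(\R)^{\C}$ for every $\C\in\Age(\R)$, then $\R$ has finite big Ramsey degrees.
\end{thm}

\begin{proof}
Suppose that for some $n$ there is no $t$ as in Lemma \ref{lem:tuples}. Then for every $r\geq 1$ some $r$-colouring of $R^n$ takes all $r$ values on every copy. Indeed, take a finite colouring with at least $r$ values on every copy, pull it back from a copy on which it has the fewest values, and merge colours.

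Let $p$ be the number of isomorphism types of substructures with at most $n+2$ points, and let $N=p+n+1$. For each $z\geq N$ choose a map $\gamma_z$ from $R^n$ to the $N$-element subsets of $[z-1]$ which takes all these values on every copy. Define a graph on the sets of at most $n+2$ points by joining
\[
\ran(\bar x)\cup\{z,a\}\quad\text{and}\quad\ran(\bar x)\cup\{z,b\}
\]
whenever $a,b\in\gamma_z(\bar x)$ and the two sets are distinct and isomorphic. Its degrees are at most $(n+2)^{n+1}N$.

Every copy $H$ contains both ends of an edge. To see this, choose $N$ points of $H$, then $z\in H$ above them, and then $\bar x\in H^n$ such that $\gamma_z(\bar x)$ consists of these points. At least $p+1$ of them lie outside $\ran(\bar x)$, and two of the corresponding sets are isomorphic.

Since the degrees are bounded, the edges can be split into finitely many matchings, each involving only one isomorphism type. Such a matching defines a $2$-bounded colouring, in which distinct sets share a colour exactly when they are matched. Applying the hypothesis to these colourings in turn gives a copy containing no edge, a contradiction.
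\end{proof}

\section{Oscillation}\label{sec:osc}

The subsets of $\omega\times\omega$ form a compact metrizable space under pointwise convergence. Call $J\subseteq\omega\times\omega$ \emph{locally finite} if $\{j:(i,j)\in J\}$ is finite for every $i$.

We use the following theorem of Kechris \cite{K}. If $\Phi\subseteq\omega^\omega$ is analytic, then either a single function eventually dominates every member of $\Phi$, or $\Phi$ contains all branches of a superperfect tree. Here a nonempty tree $T\subseteq\omega^{<\omega}$ is \emph{superperfect} if each node extends to a \emph{splitting} node, meaning one with infinitely many immediate successors.

\begin{lem}\label{lem:bounded}
Let $\R$ have finite big Ramsey degrees, and let $I$ be any map from $R^n$ to the subsets of $\omega\times\omega$. There are a copy $H$ and a function $\beta\in\omega^\omega$ such that every locally finite $J$ in the closure of $I[H^n]$ contains only finitely many pairs $(i,j)$ with $j>\beta(i)$.
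\end{lem}

\begin{proof}
For locally finite $J$ define
\[
\varphi_J(i)=\max\bigl(\{i+1\}\cup\{j:(i',j)\in J\text{ for some }i'\leq i\}\bigr),
\]
and let $\ell_J(z)$ be the least $m$ for which the iterate $\varphi_J^m(0)$ is at least $z$. Both functions are nondecreasing and unbounded, and $\ell_J(z)$ depends only on the restriction of $\varphi_J$ to $[z]$. Define $\chi:R^{2n+2}\to\omega$ by
\[
\chi(z,z',\bar x,\bar y)=\ell_{(I(\bar x)\cup I(\bar y))\cap[z']^2}(z).
\]
Assuming that the lemma fails, we show that $\chi$ takes all but finitely many values on every copy $H$. This contradicts Lemma \ref{lem:tuples}.

Let $\Phi$ be the set of all $\varphi_J$ with $J$ locally finite and in the closure of $I[H^n]$. It is a Borel image of a Borel set, hence analytic. By assumption no function eventually dominates all its members, so it contains the branches of a superperfect tree. Choose a splitting node $s_0=s_1$ and $h_0\in H$ with $h_0\geq|s_0|$. Given $s_i$, $s_{i+1}$ and $h_i$, choose $h_{i+1}\in H$ above $h_i$ and $|s_{i+1}|$, and then a splitting node $s_{i+2}\supsetneq s_i$ with $s_{i+2}(|s_i|)\geq h_{i+1}$.

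The branches $\bigcup_i s_{2i}$ and $\bigcup_i s_{2i+1}$ equal $\varphi_{J_0}$ and $\varphi_{J_1}$ for some locally finite $J_0,J_1$ in the closure of $I[H^n]$. For $J=J_0\cup J_1$ we have $\varphi_J(h_i)\geq\varphi_J(|s_i|)\geq h_{i+1}$, and so $\ell_J(h_{i+1})\leq\ell_J(h_i)+1$. Hence $\ell_J$ takes every value from $\ell_J(h_0)$ upwards on $H$.

Given $z\in H$, choose $z'\in H$ with $z'\geq\varphi_J(z)$. Choose $\bar x,\bar y\in H^n$ such that $I(\bar x)$ and $I(\bar y)$ agree on $[z']^2$ with $J_0$ and $J_1$ respectively. Then $\chi(z,z',\bar x,\bar y)=\ell_J(z)$.
\end{proof}

A first application answers \cite[Problem 1.3]{HKTZ}.

\begin{cor}\label{cor:pairs}
The \Fra\ limit of the finite sets equipped with an equivalence relation on their two-element subsets does not have finite big Ramsey degrees.
\end{cor}

\begin{proof}
Number the equivalence classes, let $\lambda(P)$ be the number of the class of the pair $P$, and put $I(x)=\{(u,\lambda(\{u,x\})):u\neq x\}$. Every limit of such sets is a partial function, so it is locally finite. Suppose that $H$ and $\beta$ are as in Lemma \ref{lem:bounded}. For each $u\in H$ choose a pair $P_u\subseteq H$ with $\lambda(P_u)>\beta(u)$. By the extension property, for each $k$ there is an $x_k\in H\setminus[k]$ with $\lambda(\{u,x_k\})=\lambda(P_u)$ for all $u\in H\cap[k]$. A cluster point of the sequence $I(x_k)$ contains $(u,\lambda(P_u))$ for all $u\in H$, a contradiction.
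\end{proof}

\section{Dimension}\label{sec:dim}

Let $\R$ be homogeneous. The \emph{algebraic closure} $\acl(B)$ of a finite set $B$ is the union of the finite orbits of $G_B$ on $R$. It is finite, of size bounded in terms of $|B|$. Taking unions over finite subsets extends $\acl$ to a closure operator on $R$, and its fixed sets are called \emph{closed}. The age of $\R$ has strong amalgamation if and only if every set is closed. For these facts and for Neumann's lemma, used below, see \cite{C}.

\emph{In this section and the next, $\R$ is homogeneous and has finite big Ramsey degrees.} In this section $A,B,D,E,K,U$ denote finite subsets of $R$. Juxtaposition denotes union, so $ABc=A\cup B\cup\{c\}$. To \emph{move} a configuration \emph{over} $B$ is to replace it by its image under an element of $G_B$.

\begin{lem}\label{lem:move}
If $H$ is a copy containing $B$, then for all $E$ and $K$ there is a $g\in G_B$ with $gE\subseteq H$ and $g(E\setminus\acl(B))\cap K=\emptyset$.
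\end{lem}

\begin{proof}
By homogeneity, $H$ is the image of an embedding $e$ fixing $B$ pointwise. Neumann's lemma says that a finite set of points with infinite orbits can be moved off any given finite set. So some $g'\in G_B$ moves $E\setminus\acl(B)$ off $e^{-1}[K]$. Let $g\in G$ agree with $e\circ g'$ on $BE$.
\end{proof}

\begin{defin}
A \emph{chain for $A$ over $B$} of length $k$ is a sequence $(B_i,c_i)_{i<k}$ of finite sets and points such that $B\subseteq B_0$, $B_ic_i\subseteq B_{i+1}$ and
\[
c_i\in\acl(AB_i)\setminus\acl(B_i).
\]
The \emph{dimension} $d(A/B)\in\omega\cup\{\infty\}$ is the supremum of the lengths of these chains.
\end{defin}

Dimension is $G$-invariant, nondecreasing in $A$ and nonincreasing in $B$. It is zero exactly when $A\subseteq\acl(B)$.

\begin{lem}\label{lem:dim}
\begin{enumerate}
\item Let $H$ be a copy containing $B$, and let $k\leq d(A/B)$ be finite. For every $D$ there is a $g\in G_B$ with $gA\subseteq H$ and $d(gA/BD)\geq k$.
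\item $d(AA'/B)=d(A/BA')+d(A'/B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Move $A$ and a chain of length $k$ into $H$ over $B$. For $i=0,\dots,k-1$ in turn, use Lemma \ref{lem:move} to move the whole configuration over $B_i$ so that it stays in $H$ and $c_i\notin\acl(B_iD)$. Later moves fix $B_ic_i$. In the end $(B_iD,c_i)_{i<k}$ is a chain for the image of $A$ over $BD$.

(2) In a chain for $AA'$ over $B$, the terms with $c_i\in\acl(A'B_i)$ form a chain for $A'$ over $B$. The other terms, with $B_i$ replaced by $B_iA'$, form a chain for $A$ over $BA'$. This proves $\leq$. Conversely, take a chain of length $k$ for $A'$ over $B$, all of it inside $D$, and a finite $l\leq d(A/BA')$. By (1) there are $g\in G_{BA'}$ and a chain of length $l$ for $gA$ over $BA'D$. The concatenation is a chain of length $k+l$ for $g(AA')$ over $B$.
\end{proof}

\begin{prop}\label{prop:finite}
All dimensions are finite.
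\end{prop}

\begin{proof}
By additivity it suffices to consider $d(a/B)$ for a point $a$. Let $V$ be the set of finite values of such dimensions. Suppose that $d(a/B)=k\in V$ and that $H$ is a copy. Move $aB$ into $H$ and choose $z\in H$ with $B\subseteq[z]$. Lemma \ref{lem:dim}(1) gives $a'\in H$ with $d(a'/[z])=k$. So the function $(x,z)\mapsto d(x/[z])$ takes all values in $V$ on every copy, and $V$ is finite by Lemma \ref{lem:tuples}.

Consequently, if $d(a/D)=\infty$, then there are $B\supseteq D$ and $c$ with
\begin{equation}\label{eq:step}
c\in\acl(aB)\setminus\acl(B)\quad\text{and}\quad d(a/Bc)=\infty.
\end{equation}
Namely, take the first term of a chain of length $\max V+2$.

Put $I(x)=\{(i,j):j\in\acl([i]x)\}$. Since $|\acl([i]x)|$ is bounded in terms of $i$, every limit of such sets is locally finite. Take $H$ and $\beta$ from Lemma \ref{lem:bounded}, and suppose that $d(a_0/D_0)=\infty$. We may assume that $a_0D_0\subseteq H$.

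Given $a_kD_k\subseteq H$ with $d(a_k/D_k)=\infty$, choose $B$ and $c$ as in \eqref{eq:step}. Move $(a_k,B,c)$ into $H$ over $D_k$, call the image of $B$ now $B_k$, and put $i_k=\max(B_k\cup\{k\})$. Then move the other two entries over $B_k$ to points $a_{k+1},c_k\in H$ with $c_k>\beta(i_k)$. Put $D_{k+1}=B_kc_k$.

For $l>k$ the point $a_l$ lies in the $G_{D_{k+1}}$-orbit of $a_{k+1}$, so $(i_k,c_k)\in I(a_l)$. A cluster point of the sequence $I(a_l)$ therefore contains all the pairs $(i_k,c_k)$, contrary to the choice of $H$ and $\beta$.
\end{proof}

\begin{lem}\label{lem:one}
If $A\subseteq D$ and $d(A/B)>0$, then there are $B'\supseteq B$ and $c\in\acl(AB')$ such that $d(c/B')=1$ and $d(E/B')=d(E/B)$ for all $E\subseteq D$.
\end{lem}

\begin{proof}
Let $(B',c)$ be the first term of a chain of length $k=d(A/B)$. Then $d(A/B')=k$, $d(A/B'c)\geq k-1$ and $d(c/B')\geq1$. As
\[
k=d(Ac/B')=d(A/B'c)+d(c/B'),
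\]
we get $d(c/B')=1$. By Lemma \ref{lem:dim}(1) some $g\in G_{AB}$ satisfies $d(gD/AB')=d(D/AB)$. Replace $(B',c)$ by its image under $g^{-1}$. Additivity now gives $d(D/B')=d(D/B)$. For $E\subseteq D$ we have $d(D/B)=d(D/BE)+d(E/B)$. Neither summand increases when $B$ is replaced by $B'$, so neither changes.
\end{proof}

Three points form a \emph{triangle over $B$} if, over $B$, each has dimension $1$, any two have dimension $2$, and all three together have dimension $2$. Each is then in the algebraic closure of $B$ and the other two. The model is $x$, $y$, $x+y$ in a vector space.

\begin{prop}\label{prop:triangle}
There are no triangles.
\end{prop}

\begin{proof}
Suppose that $x,y,u$ is a triangle over $B$. Let $\Gamma$ be the group of finite subsets of $\omega$ under symmetric difference $\triangle$, and as usual identify $k$ with $\{0,\dots,k-1\}$. We first construct finite sets $B=U_0\subseteq U_1\subseteq\cdots$ and distinct points $x_\sigma$ for $\sigma\in\Gamma$, with $x_\emptyset=x$ and $x\notin\acl(U_k)$ for all $k$, such that
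\begin{equation}\label{eq:cube}
\acl(U_kx_\sigma)=\acl(U_kx_\tau)\quad\text{whenever }\sigma\triangle\tau\subseteq k.
\end{equation}

Assume that $U_k$ and the $x_\sigma$ with $\sigma\subseteq k$ are given. Move $(y,u)$ over $Bx$ so that $d(yu/U_kx)=1$. Then $x,y,u$ is a triangle over $U_k$. Next choose $g\in G_{U_ku}$ such that $x'=gx$ and $y'=gy$ satisfy $d(x'y'/U_kxyu)=1$. Both steps use Lemma \ref{lem:dim}(1). Put
\[
U_{k+1}=U_kyy',\qquad x_{\sigma\cup\{k\}}=gx_\sigma\quad(\sigma\subseteq k).
\]
Each of $\acl(U_{k+1}x)$ and $\acl(U_{k+1}x')$ contains $u$, and hence both $x$ and $x'$. As $g$ fixes $U_k$ pointwise, \eqref{eq:cube} continues to hold. Further, $d(xyy'/U_k)=d(xyux'y'/U_k)=3$ and $d(yy'/U_k)\leq2$, so $x\notin\acl(U_{k+1})$. Finally $x'\notin\acl(U_kx)$, since otherwise $x'$ and $y'$ would lie in $\acl(U_kxyu)$. Thus the new points differ from the old ones. This completes the construction.

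We now prepare to apply Lemma \ref{lem:bounded}. For each $i$, the relation $\acl([i]v)=\acl([i]w)$ is an equivalence relation on $R$ with classes of bounded size. Choose a finite colouring $\kappa_i$ of $R$ which is injective on each class. Then $\kappa=(\kappa_i)_{i\in\omega}$ maps $R$ into a product $\mathcal K$ of finite sets. Put
\[
\pi(v)=\bigl(\kappa(v),\ \kappa[\acl([0]v)],\ \kappa[\acl([1]v)],\ \dots\bigr).
\]
This is a point of the compact space $\mathcal Y=\mathcal K\times\prod_i\mathcal K_i$, where $\mathcal K_i$ consists of the nonempty subsets of $\mathcal K$ of size at most $\max_v|\acl([i]v)|$, with the Vietoris topology. For $p=(\xi,L_0,L_1,\dots)\in\mathcal Y$ and $\zeta\in\mathcal K$ let
\[
J(p,\zeta)=\{(i,j):\zeta\text{ has the same first $j$ entries as some member of }L_i\}.
\]
The map $J$ is continuous. Take $H$ and $\beta$ from Lemma \ref{lem:bounded} for $I(v,w)=J(\pi(v),\kappa(w))$. After applying an embedding to the $U_k$ and $x_\sigma$, we may assume that they lie in $H$.

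Let $\mathcal Z\subseteq\mathcal Y^\Gamma$ consist of the families of points $p_\sigma=(\xi_\sigma,L_0^\sigma,L_1^\sigma,\dots)$ in the closure of $\pi[H]$ such that
\[
\xi_\tau\in L_i^\sigma\ \text{ and }\ \xi_\tau(i)\neq\xi_\sigma(i)
\quad\text{whenever }\emptyset\neq\sigma\triangle\tau\subseteq k\text{ and }U_k\subseteq[i].
\]
This set is compact and invariant under the shift action of $\Gamma$. By \eqref{eq:cube} it contains $(\pi(x_\sigma))_{\sigma\in\Gamma}$. Choose $(p_\sigma)_{\sigma\in\Gamma}$ in a minimal nonempty closed invariant subset of $\mathcal Z$. Finitely many shifts of any neighbourhood of this family cover the minimal set, so infinitely many elements of $\Gamma$ shift the family into that neighbourhood. Hence none of the distinct points $\xi_\sigma$ is isolated among them, and the closure $\mathcal P$ of $\{\xi_\sigma:\sigma\neq\emptyset\}$ is perfect.

For each $m$ the set
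\[
\{\zeta\in\mathcal P:(i,\beta(i)+1)\in J(p_\emptyset,\zeta)\text{ for some }i\geq m\}
\]
is open in $\mathcal P$. It contains every $\xi_\sigma$ with $\sigma\neq\emptyset$, so it is dense. By the Baire category theorem, some $\zeta$ lies in all these sets and outside the countable set $\bigcup_iL_i^\emptyset$. Then $J(p_\emptyset,\zeta)$ is locally finite, lies in the closure of $I[H^2]$, and contains infinitely many pairs $(i,\beta(i)+1)$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:prime}
If $d(c/B)=1$ and $c\in\acl(BAA')$, then $c\in\acl(BA)\cup\acl(BA')$.
\end{lem}

\begin{proof}
Take a counterexample $(B,A,A')$ with $d(A/B)+d(A'/B)$ least. Both summands are positive. Enlarging $B$ twice by Lemma \ref{lem:one}, we may assume that there are $x\in\acl(BA)$ and $y\in\acl(BA')$ of dimension $1$ over $B$. We have $c\in\acl(BxA')$, since otherwise $(Bx,A,A')$ would be a counterexample with a smaller sum. So $(B,\{x\},A')$ is also a counterexample with the least sum. The same argument on the other side gives $c\in\acl(Bxy)$. As $c$ lies in neither $\acl(Bx)$ nor $\acl(By)$, the points $x,y,c$ form a triangle over $B$.
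\end{proof}

\begin{cor}\label{cor:sets}
For all $B,A_1,\dots,A_N$ there are abstract finite sets $\widehat A_1,\dots,\widehat A_N$ such that
\[
d\Bigl(\bigcup_{i\in M}A_i\Big/B\Bigr)=\Bigl|\bigcup_{i\in M}\widehat A_i\Bigr|
\quad\text{for every }M\subseteq\{1,\dots,N\}.
\]
\end{cor}

\begin{proof}
Let $D=A_1\cdots A_N$ and use induction on $d(D/B)$. If it is zero, take empty sets. Otherwise take $B'$ and $c$ from Lemma \ref{lem:one} with $A=D$. For $E\subseteq D$, additivity shows that $d(E/B)-d(E/B'c)$ equals $1$ if $c\in\acl(B'E)$, and $0$ otherwise. Apply the induction hypothesis over $B'c$, and add one common new element to those $\widehat A_i$ for which $c\in\acl(B'A_i)$. By Lemma \ref{lem:prime} the resulting sets are as required.
\end{proof}

\section{Walls and free sets}\label{sec:walls}

\begin{defin}
A \emph{wall} is a set $W\subseteq R$ which, for some point $v$, is maximal among the closed sets omitting $v$. For $A\subseteq R$, let $S(A)$ be the set of walls that omit some point of $A$.
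\end{defin}

By Zorn's lemma,
\begin{equation}\label{eq:walls}
y\in\acl(A)\quad\text{if and only if}\quad S(y)\subseteq S(A).
\end{equation}
Under strong amalgamation the walls are the complements of single points, and the next theorem is obvious. Sections \ref{sec:osc} and \ref{sec:dim}, apart from Lemma \ref{lem:move}, are then not needed.

\begin{thm}\label{thm:walls}
The set $S(y)$ is finite for every point $y$. Every wall has the form $\{w:v\notin\acl(Xw)\}$ for a point $v$ and a finite set $X$.
\end{thm}

\begin{proof}
Let $W$ be a maximal closed set omitting $v$. Choose a finite $X\subseteq W$ for which $d(v/X)$ is least; this dimension is positive. We claim that
\begin{equation}\label{eq:dichotomy}
d(v/Xw)=
\begin{cases}
d(v/X)&\text{if }w\in W,\\
0&\text{if }w\notin W.
\end{cases}
\end{equation}
The first case follows from the choice of $X$. In the second, maximality gives a finite $E\subseteq W$ with $d(v/XEw)=0$, while $d(v/XE)=d(v/X)$. Apply Corollary \ref{cor:sets} to $v,X,E,w$ over $\emptyset$. By additivity, $\widehat v\setminus\widehat X$ is contained in $\widehat E\cup\widehat w$ and is disjoint from $\widehat E$. So it is contained in $\widehat w$, which means that $d(v/Xw)=0$. This proves \eqref{eq:dichotomy} and the second assertion.

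Now let $W_1,\dots,W_N$ be distinct walls omitting $y$, with corresponding $v_i$ and $X_i$. For $i<j$ choose $w_{ij}\in W_i\triangle W_j$. Apply Corollary \ref{cor:sets} over $\emptyset$ to $y$ and all the $v_i$, $X_i$, $w_{ij}$, and put $T_i=\widehat v_i\setminus\widehat X_i\neq\emptyset$. Let $w$ be $y$ or one of the chosen points. By \eqref{eq:dichotomy}, $T_i$ is disjoint from $\widehat w$ if $w\in W_i$, and is contained in $\widehat w$ otherwise. So the $T_i$ are pairwise disjoint subsets of $\widehat y$, and $N\leq d(y/\emptyset)$.
\end{proof}

By the second assertion, the image $gW$ of a wall under $g\in G$ depends only on the restriction of $g$ to a finite set. We can therefore let embeddings act on walls: $e\cdot W$ is the wall $gW$, where $g\in G$ agrees with $e$ on a sufficiently large finite set. On any finite collection of points and walls, $e$ acts as some automorphism does. In particular the action respects composition, $S(e(y))=e\cdot S(y)$, and $e(w)\in e\cdot W$ if and only if $w\in W$. We say that $e$ \emph{preserves} $W$ if $e\cdot W=W$.

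By Theorem \ref{thm:walls} and \eqref{eq:walls}, the set of walls is countably infinite. A wall omitting $y$ contains only walls from $S(y)$, hence only finitely many. So we can list the walls without repetition as $W_0,W_1,\dots$ in such a way that $W_i\subseteq W_j$ implies $i\leq j$.

\begin{lem}\label{lem:duplicate}
For all $m$ and $N$ there are embeddings $e_1,\dots,e_N$ which preserve $W_0,\dots,W_{m-1}$, agree with one another on $W_m$, and take $N$ distinct values at every point outside $W_m$.
\end{lem}

\begin{proof}
Choose a finite $E\subseteq W_m$ which meets $W_m\setminus W_i$ for each $i<m$. Then $W_0,\dots,W_{m-1}\in S(E)$. Put $N'=N\cdot|S(E)|!$.

Call an $N'$-tuple of partial isomorphisms with domain $[r]$ \emph{good} if they agree on $[r]\cap W_m$ and take $N'$ distinct values at each point of $[r]\setminus W_m$. Since $W_m$ is closed, repeated use of Lemma \ref{lem:move} over $[r]\cap W_m$ produces good tuples for every $r$. The group $G$ acts on them by composition, with finitely many orbits for each $r$. By K\"onig's lemma there is a sequence of orbits, one for each $r$, each being the restriction of the next. Every member of one of these orbits extends to a member of the next. We thus obtain $N'$ embeddings which agree on $W_m$ and take distinct values at each other point.

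After composing them with a single automorphism, we may assume that they fix $E$ pointwise. Each then permutes $S(E)$. Some $N$ of them induce the same permutation, which is also induced by some $g\in G$. Compose these with $g^{-1}$ on the left.
\end{proof}

\begin{lem}\label{lem:onewall}
Let $f$ assign to each $\bar x\in R^n$ a set of at most $k$ points, and let $m\in\omega$. There is an embedding $e$ preserving $W_0,\dots,W_{m-1}$ such that $e(y)\notin f(e(\bar x))$ for all $\bar x\in W_m^n$ and $y\notin W_m$.
\end{lem}

\begin{proof}
Choose a finite $F$ such that all embeddings fixing $F$ pointwise preserve $W_0,\dots,W_m$. Take $t$ from Lemma \ref{lem:constants} for $F$ and $n+1$, and take $e_1,\dots,e_N$ from Lemma \ref{lem:duplicate} with $N=kt+1$. For $\bar x\in W_m^n$ and $y\notin W_m$, colour $(\bar x,y)$ by
\[
\{j: e_j(y)\in f(e_j(\bar x))\}.
\]
Give all other tuples the colour $\emptyset$. Each colour has at most $k$ elements, because $e_j(\bar x)$ does not depend on $j$ and the $e_j(y)$ are distinct. Let $h$ be an embedding fixing $F$ pointwise on whose image at most $t$ colours occur. Some $j\in\{1,\dots,N\}$ belongs to none of them. Since $h$ preserves $W_0,\dots,W_m$, the embedding $e=e_j\circ h$ is as required.
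\end{proof}

\begin{thm}\label{thm:free}
Let $f$ assign to each $\bar x\in R^n$ a set of at most $k$ points. There is a copy $H$ such that $f(\bar x)\cap H\subseteq\acl(\ran(\bar x))$ for all $\bar x\in H^n$.
\end{thm}

\begin{proof}
Let $\eta_0$ be the identity. Put $\eta_{m+1}=\eta_m\circ e$, where $e$ is given by Lemma \ref{lem:onewall} for $m$ and the map $\bar x\mapsto\eta_m^{-1}[f(\eta_m(\bar x))]$. For $l>m$ we have $\eta_l=\eta_{m+1}\circ h$ for an embedding $h$ preserving $W_0,\dots,W_m$. It follows that
\begin{equation}\label{eq:free}
\eta_l(y)\notin f(\eta_l(\bar x))\quad\text{whenever }l>m,\ \bar x\in W_m^n\text{ and }y\notin W_m.
\end{equation}
If $S(y)\subseteq\{W_0,\dots,W_m\}$, then the same $h$ satisfies $S(h(y))=S(y)$, so $h(y)\in\acl(y)$ by \eqref{eq:walls}. Hence for each $y$ the sequence $\eta_l(y)$ takes only finitely many values. A subsequence of the $\eta_l$ therefore converges pointwise to an embedding $\eta$.

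If $y\notin\acl(\ran(\bar x))$, then some wall contains the entries of $\bar x$ and omits $y$. By \eqref{eq:free}, $\eta(y)\notin f(\eta(\bar x))$. So $H=\eta[R]$ is as required.
\end{proof}

\section{Which homogeneous structures are rainbow Ramsey}

We can now prove the characterization.

\begin{thm}\label{thm:final}
Let $\R$ be a countably infinite homogeneous relational structure of finite profile, for instance one in a finite language. The following are equivalent.
\begin{enumerate}
\item $\R$ is rainbow Ramsey.
\item $\R$ has finite big Ramsey degrees and $\Age(\R)$ is rainbow Ramsey.
\item $\R$ has finite big Ramsey degrees, and $\acl(X)\neq\acl(Y)$ for any two distinct isomorphic finite substructures $X$ and $Y$.
\end{enumerate}
The following are also equivalent.
\begin{enumerate}
\item[$(1')$] $\R$ is delta rainbow Ramsey.
\item[$(2')$] $\R$ has finite big Ramsey degrees and $\Age(\R)$ is delta rainbow Ramsey.
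\item[$(3')$] $\R$ has finite big Ramsey degrees, and for any two distinct isomorphic finite substructures $X$ and $Y$ some $x\in X$ lies outside $\acl((X\setminus\{x\})\cup Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both rainbow properties pass from a structure to its age by compactness \cite[Section 5]{DLS}. Together with Theorem \ref{thm:necessary} this gives $(1)\Rightarrow(2)$ and $(1')\Rightarrow(2')$.

Call a colouring of $\binom{\R}{\C}$ \emph{invariant} if the relation of having the same colour is $G$-invariant. If such a colouring gives distinct $X$ and $Y$ the same colour, then by homogeneity it is injective inside no copy of $X\cup Y$. So if the age is rainbow Ramsey, every invariant $k$-bounded colouring is injective. The same holds in the delta case.

$(2)\Rightarrow(3)$. The colouring $X\mapsto\acl(X)$ of $\binom{\R}{\C}$ is invariant. It is bounded, since the sets $\acl(X)$ all have the same finite size. Hence it is injective.

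$(2')\Rightarrow(3')$. Colour $X\in\binom{\R}{\C}$ by the finite set $P(X)$ of walls which omit exactly one point of $X$. This colouring is invariant. Suppose that $|K|=|C|-1$ and that the copies $Kx$ and $Kx'$ have the same colour. A wall omitting $x'$ either omits a point of $K$ or belongs to $P(Kx')=P(Kx)$. So $x'\in\acl(Kx)$ by \eqref{eq:walls}. Thus $P$ is $k$-delta, where $k$ is the common size of the sets $\acl(X)$, and hence $P$ is injective.

Now let $X,Y\in\binom{\R}{\C}$ satisfy $x\in\acl((X\setminus\{x\})\cup Y)$ for all $x\in X$. Since walls are closed, $P(X)\subseteq S(Y)$. Therefore $P(gX)\subseteq S(Y)$ for all $g\in G_Y$. As $S(Y)$ is finite and $P$ is injective, $X$ has only finitely many images under $G_Y$. So $\acl(X)\subseteq\acl(Y)$, and equality holds because these sets have the same size. Since $(2')$ implies (2), and hence (3), we get $X=Y$.

$(3)\Rightarrow(1)$. Let a $k$-bounded colouring of $\binom{\R}{\C}$ be given, and let $n=|C|$. If $\bar x\in R^n$ enumerates a copy of $\C$, let $f(\bar x)$ be the union of all copies of that colour. Otherwise let $f(\bar x)=\emptyset$. Then $|f(\bar x)|\leq kn$; take $H$ from Theorem \ref{thm:free}. If $X,Y\subseteq H$ have the same colour, each lies in the algebraic closure of the other. So $X=Y$.

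$(3')\Rightarrow(1')$. Let a $k$-delta colouring of $\binom{\R}{\C}$ be given. If $\bar x\in R^{2n-1}$ lists a set $K$ of size $n-1$ and then a copy $Y$ of $\C$, let $f(\bar x)$ be the set of those $x$ for which $Kx$ is a copy of $\C$ with the colour of $Y$. Otherwise let $f(\bar x)=\emptyset$. Then $|f(\bar x)|\leq k$; take $H$ from Theorem \ref{thm:free}. If $X,Y\subseteq H$ have the same colour, then $x\in\acl((X\setminus\{x\})\cup Y)$ for every $x\in X$. So $X=Y$.
\end{proof}

\begin{cor}\label{cor:strong}
Let $\R$ be homogeneous of finite profile, and let $\Age(\R)$ have strong amalgamation. Then $\Age(\R)$ is delta rainbow Ramsey. Moreover, $\R$ is rainbow Ramsey if and only if it is delta rainbow Ramsey, if and only if it has finite big Ramsey degrees.
\end{cor}

\begin{proof}
Every set is closed, so the conditions on $\acl$ in (3) and $(3')$ hold. This gives the second statement.

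For the first we duplicate points, as in \cite{AFP}. Let $\B$ be a finite substructure and let $N>k4^{|B|}$. One at a time, replace each $b\in B$ by a set $V_b$ of $N$ points from its orbit under the pointwise stabilizer of all the other points present. The sets $V_b$ are disjoint, and every choice $b\mapsto v_b\in V_b$ is an isomorphism onto its image. Given a $k$-delta colouring of the copies of $\C$ in $\bigcup_bV_b$, choose the $v_b$ uniformly and independently. Let $X\neq Y$ be copies of $\C$ in $\B$, and let $b\in X\setminus Y$. Once the other choices are made, at most $k$ values of $v_b$ give the images of $X$ and $Y$ the same colour. So some colour is repeated with probability at most $k4^{|B|}/N<1$.
\end{proof}

\begin{cor}\label{cor:positive}
The following structures are delta rainbow Ramsey.
\begin{enumerate}
\item The homogeneous universal $K_n$-free graph, for every $n\geq3$.
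\item The limit of any free amalgamation class in a finite binary language which is defined by finitely many forbidden irreducible substructures.
\item The generic partial order and the random $u$-uniform hypergraphs.
\end{enumerate}
\end{cor}

\begin{proof}
Their ages have strong amalgamation. Their big Ramsey degrees are finite by \cite{D20,D23}, by \cite{Z}, and by \cite{Hub,BCHKV,BCdR} respectively.
\end{proof}

\begin{cor}\label{cor:negative}
There is a homogeneous directed graph which is not rainbow Ramsey although its age is delta rainbow Ramsey. The same happens for the limit of some finitely constrained free amalgamation class in a finite language of arity three.
\end{cor}

\begin{proof}
Sauer \cite{S03} and Hu \cite{Hu}, respectively, constructed free amalgamation classes of these kinds in whose limits a one-point structure has infinite big Ramsey degree. Apply Corollary \ref{cor:strong}.
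\end{proof}

The conditions on algebraic closure are not redundant, and they differ from each other. An infinite perfect matching has finite big Ramsey degrees by Ramsey's theorem, but the two ends of an edge violate (3). Next consider $\mathbb Q\times\{0,1\}$ with the lexicographic order, a predicate for $\mathbb Q\times\{0\}$, and the relation of having equal first coordinates. It is homogeneous, and it inherits finite big Ramsey degrees from $(\mathbb Q,<)$ \cite{Dev}. It satisfies (3), because an automorphism mapping a finite ordered set onto itself fixes it pointwise. Two sets of the form $\{q\}\times\{0,1\}$ violate $(3')$. So this structure is rainbow Ramsey but not delta rainbow Ramsey.

\section{Conclusion}\label{sec:conclusion}

Theorem \ref{thm:final} covers all $\omega$-categorical homogeneous relational structures. It does not extend as stated to arbitrary infinite languages.

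\begin{example}\label{ex:profile}
On $\mathbb Z\times\omega$ let $E_m((i,a),(j,b))$ hold if $j-i=m$, for $m\in\mathbb Z$. This structure is homogeneous. Its copies are the sets meeting every column $\{i\}\times\omega$ in an infinite set. Colouring $(i,a)$ by $i$ modulo $t$, for arbitrary $t$, shows that points have infinite big Ramsey degree.

Nevertheless it is delta rainbow Ramsey. Given a $k$-delta colouring of the copies of $\C$, choose points one at a time, visiting each column infinitely often. At each step, only finitely many new points would complete a copy of $\C$ with the colour of a copy already chosen. Avoid these points. In the resulting structure any two copies of $\C$ of the same colour intersect, so they lie within $w$ consecutive columns, where $w$ depends only on $\C$.

A window of $w$ consecutive columns, with its columns named, has strong amalgamation, and it has finite big Ramsey degrees by Ramsey's theorem. Apply Theorem \ref{thm:free} to the map $f$ from the proof of $(3')\Rightarrow(1')$, restricted to the window. This shrinks the columns of the window to infinite sets within whose union the colouring is injective. Treat all windows in turn. Each column is shrunk only finitely often, so a copy remains.
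\end{example}

\begin{questions}
\begin{enumerate}
\item Is a homogeneous structure with strong amalgamation in an arbitrary countable language rainbow Ramsey exactly when each of its expansions by one constant has finite big Ramsey degrees?
\item The proof of Theorem \ref{thm:necessary} turns an infinite degree for $n$-tuples into a failure of the rainbow property for a structure with at most $n+2$ points. Can $n+2$ be lowered?
\end{enumerate}
\end{questions}

\end{document}
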